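\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQQ}{\mathrm{Q}}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\CCC}{\mathrm{C}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Lip}{Lip}
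\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\midr}{mid}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Ker}{Ker}

\title[The optimal constant between scl and mixed scl]{The optimal bi-Lipschitz constant between stable commutator length and stable mixed commutator length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every group $G$ and every normal subgroup $N$, we determine the best constant $C$ in the inequality $\scl_{G,N}\leq C\cdot\scl_G$ on $[G,N]$. Let $\kappa$ be the factor by which the Gromov seminorm must grow when second homology classes are lifted from $G/N$ to $G$. The best constant is $1+\kappa$ if $\kappa\neq1$, and also if $G$ is acylindrically hyperbolic and $N$ is infinite. In the remaining case it can be any number in $[1,2]$, and we give a formula which covers that case as well. The proof uses cocycles over the Furstenberg boundary of $N$.
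\end{abstract}

\maketitle

\section{Introduction: the optimal constant in the comparison problem}

\subsection{Main result: the optimal constant in terms of homology}
This paper determines the factor by which the stable mixed commutator length can exceed the ordinary one. Throughout, $N$ is a normal subgroup of a group $G$, and $p\colon G\to\Gamma=G/N$ is the projection. No finiteness or countability is assumed.

The commutators $[g,x]$ with $g\in G$ and $x\in N$ generate a subgroup $[G,N]$. Write $\cl_{G,N}$ for the corresponding word length. The \emph{stable mixed commutator length} of $y\in[G,N]$ is $\scl_{G,N}(y)=\lim_{n\to\infty}\cl_{G,N}(y^n)/n$, and $\scl_G=\scl_{G,G}$ is the ordinary stable commutator length. Clearly $\scl_G\leq\scl_{G,N}$ on $[G,N]$.

\begin{definition}[$\Lip(G,N)$]
Let $\Lip(G,N)$ be the least $C\geq1$ such that $\scl_{G,N}(y)\leq C\cdot\scl_G(y)$ for all $y\in[G,N]$. It is $\infty$ if there is no such $C$.
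\end{definition}

Kawasaki, Kimura, Maruyama, Matsushita and Mimura \cite[Theorem~A]{PartI} proved that $\Lip(G,N)$ is finite exactly when a space $\WW(G,N)$ of non-extendable quasimorphisms vanishes. We compute the number itself. The answer involves only ordinary real homology and its Gromov seminorm $\|\cdot\|_1$.

\begin{definition}[$\kappa(G,N)$]
For $w\in p_*\HHH_2(G)\subseteq\HHH_2(\Gamma)$, put
\[
\|w\|_G=\inf\{\|z\|_1\mid z\in\HHH_2(G),\ p_*z=w\}.
\]
Let $\kappa(G,N)$ be the least $k\geq0$ such that $\|w\|_G\leq k\|w\|_1$ for all $w\in p_*\HHH_2(G)$. It is $\infty$ if there is no such $k$.
\end{definition}

Since $\|w\|_1\leq\|w\|_G$, we have $\kappa(G,N)\in\{0\}\cup[1,\infty]$.

\begin{mthm}[the optimal constant]\label{thm=A}
Let $N$ be a normal subgroup of a group $G$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\kappa(G,N)\neq1$, then
\begin{equation}\label{eq=main}
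\Lip(G,N)=1+\kappa(G,N).
\end{equation}
\item If $G$ is acylindrically hyperbolic and $N$ is infinite, then \eqref{eq=main} holds for every value of $\kappa(G,N)$.
\item If $\kappa(G,N)=1$, then $1\leq\Lip(G,N)\leq2$. Every number in $[1,2]$ occurs for some pair with $\kappa(G,N)=1$.
\end{enumerate}
\end{mthm}

We make three comments.
\begin{enumerate}[label=(\alph*)]
\item By (3), the restriction in (1) cannot be removed. Theorem~\ref{thm=B} gives a formula for $\Lip(G,N)$ with no exceptional case, in terms of a finer seminorm on $p_*\HHH_2(G)$.
\item The formula can be evaluated. If $p$ is induced by the map which pinches a closed orientable surface of genus $g$ onto one of genus $h$, where $g>h\geq2$, then $\Lip(G,N)=1+(g-1)/(h-1)$.
\item There is a gap in the setting of (2): either $\scl_{G,N}=\scl_G$ on $[G,N]$, or $\Lip(G,N)\geq2$. For a non-elementary hyperbolic group $G$, the first alternative holds exactly when $p_*\HHH_2(G)=0$.
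\end{enumerate}

\subsection{Invariant quasimorphisms and $\WW(G,N)$}
For a real function $\psi$ on a group $H$, put $\delta\psi(g,h)=\psi(g)+\psi(h)-\psi(gh)$. The \emph{defect} of $\psi$ is $D(\psi)=\|\delta\psi\|_\infty$, and $\psi$ is a \emph{quasimorphism} if this is finite. It is \emph{homogeneous} if $\psi(g^n)=n\psi(g)$ for all $g\in H$ and $n\in\ZZ$. Homogeneous quasimorphisms form a vector space $\QQQ(H)$, which contains the space $\HHH^1(H)$ of homomorphisms. A superscript $G$ indicates invariance under conjugation by $G$. Following \cite{KKMMM}, let
\[
\WW(G,N)=\QQQ(N)^G\big/\big(\HHH^1(N)^G+\QQQ(G)|_N\big).
\]
In view of \cite[Theorem~A]{PartI}, Theorem~\ref{thm=A} shows that $\WW(G,N)=0$ if and only if $\kappa(G,N)<\infty$.

\subsection{Relation to the previous work}
In our notation, the earlier results read as follows.
\begin{enumerate}[label=(\arabic*)]
\item Kawasaki, Kimura, Matsushita and Mimura \cite[Section~6]{KKMM} showed that $\Lip(G,N)\leq2$ if $p$ virtually splits. In that case $\kappa(G,N)\leq1$. Example~\ref{exa=split} shows that their bound is sharp.
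\item If $\WW(G,N)=0$, then $\Lip(G,N)<\infty$; moreover $\Lip(G,N)=1$ if $\Gamma$ is solvable, and $\Lip(G,N)\leq2$ if $\Gamma$ is amenable \cite[Theorem~2.1]{KKMMM}. Corollary~\ref{cor=amenable} replaces the last $2$ by $1$. Tao \cite{Tao} proved finiteness for hyperbolic $\Gamma$.
\item Pairs with $\Lip(G,N)=\infty$ were found in \cite{KK} and \cite{MMM}. It is proved in \cite{PartI} that this happens whenever $\WW(G,N)\neq0$. For finitely generated $G$ and nilpotent $\Gamma$, the sequel \cite{PartII} describes the failure by a coarse kernel. We do not study coarse kernels here.
\end{enumerate}
We know of no earlier computation of a value of $\Lip(G,N)$ other than $1$ and $\infty$. The lower bound in \eqref{eq=main} is the main point of the present paper.

\subsection{Strategy of the proof of the main result}
By duality, $\Lip(G,N)$ is the factor by which the defect must grow when an element $\mu\in\QQQ(N)^G$ is extended to $G$, modulo homomorphisms. This first step is a quantitative form of the argument of \cite{PartI}.

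In the second step we show that the cost of an extension is exactly the sum of two terms, one from $N$ and one from $\Gamma$ (Theorem~\ref{thm=split}). We represent $\mu$ by a continuous cocycle over the Furstenberg boundary $X$ of $N$, as the translation number is represented by displacement on the circle. For the use of measurable boundaries in the study of quasimorphisms, see \cite{BH}. The group $G$ acts on $X$, and $N$ is topologically transitive on $X\times X$. Hence the full oscillation of the cocycle is seen on every coset of $N$, and this forces the two costs to add.

For Theorem~\ref{thm=A}~(2) we also have to construct quasimorphisms with nearly optimal defect. We sum a cochain along the standard paths of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}, in the spirit of Rolli \cite{Rolli} and Hull--Osin \cite{HO}. A single such sum loses a constant factor, and we remove the loss by averaging over many scales.

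\subsection*{Organization of the present paper}
Section~\ref{sec=second} states the results which hold for all pairs. Section~\ref{sec=prelim} collects preliminaries, and Section~\ref{sec=split} proves the splitting formula. The main theorems are deduced in Section~\ref{sec=proofs} and applied in Section~\ref{sec=appl}. Section~\ref{sec=AH} contains the construction for acylindrically hyperbolic groups.

\subsection*{Notation and conventions}
Chains $\CCC_k(H)$, cochains and (co)homology have real coefficients and refer to the inhomogeneous bar complex; thus $\partial(g,h)=g+h-gh$. We identify $\HHH^2(H)$ with the algebraic dual of $\HHH_2(H)$. The seminorm $\|w\|_1$ of $w\in\HHH_2(H)$ is the infimum of the $\ell^1$-norms of its representatives. For $\xi\in\HHH^2(H)$, the infimum of the supremum norms of its representatives is $\|\xi\|_\infty\in[0,\infty]$. Identity elements are written $e$. For a bounded real function $f$, put $\osc f=\sup f-\inf f$ and $\midr f=(\sup f+\inf f)/2$. A least constant is understood to be $\infty$ when no constant has the required property.

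\section{Main result for arbitrary pairs}\label{sec=second}

\subsection{The obstruction class}
For $\mu\in\QQQ(N)^G$, let $\EE(\mu)$ be the set of functions $\psi\colon G\to\RR$ such that $\psi|_N-\mu$ is bounded.

\begin{theorem}[splitting formula]\label{thm=split}
For every $\mu\in\QQQ(N)^G$ there is a unique class $\ob(\mu)\in\HHH^2(\Gamma)$ such that, for every $2$-cocycle $\omega$ on $\Gamma$,
\begin{equation}\label{eq=split}
\inf_{\psi\in\EE(\mu)}\|\delta\psi-p^*\omega\|_\infty=\frac{D(\mu)}{2}+\big\|[\omega]-\ob(\mu)\big\|_\infty .
\end{equation}
\end{theorem}

Uniqueness gives $\ob(t\mu)=t\ob(\mu)$ for $t\in\RR$. Together with Lemma~\ref{lem=half}, the case $\omega=0$ says that the infimum of the defects of the extensions of $\mu$ in $\QQQ(G)$ is $D(\mu)+2\|\ob(\mu)\|_\infty$.

\begin{definition}
For $w\in p_*\HHH_2(G)$, put
\[
\|w\|_N=2\sup\{|\langle\ob(\mu),w\rangle|\mid\mu\in\QQQ(N)^G,\ D(\mu)\leq1\}.
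\]
For a subspace $V\subseteq p_*\HHH_2(G)$, let $\rho(V)$ be the least $k\geq0$ with $\|\cdot\|_N\leq k\|\cdot\|_1$ on $V$, and let $\kappa(V)$ be the least $k\geq0$ with $\|\cdot\|_G\leq k\|\cdot\|_1$ on $V$.
\end{definition}

\subsection{Exact formulae}

\begin{mthm}[formulae for arbitrary pairs]\label{thm=B}
Let $N$ be a normal subgroup of a group $G$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Lip(G,N)=1+\rho(p_*\HHH_2(G))$. In particular, $\scl_{G,N}=\scl_G$ on $[G,N]$ if and only if $p^*\ob(\mu)=0$ for all $\mu\in\QQQ(N)^G$.
\item For every $y\in[G,N]$,
\[
\scl_G(y)=\inf_{w\in\HHH_2(\Gamma)}\max\Big\{\frac{\|w\|_1}{4},\ \frac12\sup_{\mu}|\mu(y)-\langle\ob(\mu),w\rangle|\Big\},
\]
where $\mu$ runs over the elements of $\QQQ(N)^G$ with $D(\mu)\leq1$. The term $w=0$ equals $\scl_{G,N}(y)$.
\end{enumerate}
\end{mthm}

The same proof compares two mixed lengths. Let $L$ be a normal subgroup of $G$ containing $N$, and let $q\colon G\to G/L$ be the projection. Let $\Lip(G,L,N)$ be the least $C\geq1$ with $\scl_{G,N}\leq C\cdot\scl_{G,L}$ on $[G,N]$, and put
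\[
V_L=p_*\Ker\big(q_*\colon\HHH_2(G)\to\HHH_2(G/L)\big).
\]
Thus $\Lip(G,G,N)=\Lip(G,N)$ and $V_G=p_*\HHH_2(G)$.

\begin{theorem}[two normal subgroups]\label{thm=triple}
We have $\Lip(G,L,N)=1+\rho(V_L)\leq1+\kappa(V_L)$. Equality holds if $\kappa(V_L)\neq1$, and also if $G$ is acylindrically hyperbolic and $N$ is infinite.
\end{theorem}

\subsection{Prescribing the obstruction class}
Acylindrical hyperbolicity enters only through the following result.

\begin{theorem}\label{thm=AH}
Assume that $G$ is acylindrically hyperbolic and that $N$ is infinite. For every $\xi\in\HHH^2(\Gamma)$ with $\|\xi\|_\infty<\infty$ and every $\varepsilon>0$, there is $\mu\in\QQQ(N)^G$ with $\ob(\mu)=\xi$ and $D(\mu)\leq2\|\xi\|_\infty+\varepsilon$.
\end{theorem}

\section{Preliminaries}\label{sec=prelim}

\subsection{Quasimorphisms and Bavard duality}
The homogenization $\bar\psi(g)=\lim_n\psi(g^n)/n$ of a quasimorphism $\psi$ is homogeneous, and satisfies $\|\bar\psi-\psi\|_\infty\leq D(\psi)$ and $D(\bar\psi)\leq2D(\psi)$. Homogeneous quasimorphisms are conjugation invariant and are additive on commuting elements. See \cite[Section~2.2 and Lemma~2.58]{Calegari}.

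\begin{theorem}[mixed Bavard duality \cite{KKMM}; \cite{Bavard} for $N=G$]\label{thm=Bavard}
For $y\in[G,N]$,
\[
\scl_{G,N}(y)=\tfrac12\sup\{|\mu(y)|\mid\mu\in\QQQ(N)^G,\ D(\mu)\leq1\}.
\]
\end{theorem}

The factor $2$ lost in homogenization can always be regained. This is the Euler characteristic count behind Bavard duality (compare \cite[Sections~2.5 and~2.6]{Calegari}). We give the proof because the exact constant matters.

\begin{lemma}\label{lem=half}
For every $\mu\in\QQQ(H)$ there is $\psi\colon H\to\RR$ such that $\psi-\mu$ is bounded and $D(\psi)\leq D(\mu)/2$.
\end{lemma}

\begin{proof}
We claim that every $z\in\CCC_2(H)$ satisfies
\begin{equation}\label{eq=count}
|\delta\mu(z)|\leq\tfrac12D(\mu)\big(\|z\|_1+\|\partial z\|_1\big).
\end{equation}
By scaling and continuity we may assume that the coefficients of $z$ are even integers. Write $z$ as a sum of $\|z\|_1$ terms $\pm(x,x')$. Attach to $(x,x')$ the cyclic word with the three letters $x,x',(xx')^{-1}$, and to $-(x,x')$ the inverse word. Pair off mutually inverse letters as long as possible. By evenness, all letters equal to their own inverse get paired. So at most $\|\partial z\|_1$ letters remain unpaired, and $\delta\mu(z)$ is the sum of $\mu$ over them.

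Form the graph whose vertices are the words and whose edges are the pairs. Consider a component with $T$ words, $k$ pairs and $b\geq1$ unpaired letters, so that $3T=2k+b$. A pair can be eliminated by one of the moves
\[
\{xA,\ x^{-1}B\}\to\{AB\},\qquad\{xAx^{-1}B\}\to\{A,\ B\},
\]
and each move changes the sum of $\mu$ over the words by at most $D(\mu)$. Eliminating the $T-1$ pairs of a spanning tree leaves a single word with product $e$, on which $\mu$ vanishes. Eliminate the other $k-T+1$ pairs, and then cut the resulting words into their $b$ letters, which costs at most $(b-1)D(\mu)$. Hence the sum of $\mu$ over these letters has absolute value at most $(k-T+b)D(\mu)=(T+b)D(\mu)/2$. Summing over the components gives \eqref{eq=count}.

By the Hahn--Banach theorem, the functional $(z,\partial z)\mapsto\delta\mu(z)$ extends to the $\ell^1$-sum $\CCC_2(H)\oplus\CCC_1(H)$ with norm at most $D(\mu)/2$. That is, $\delta\mu=c+\delta u$ with $\|c\|_\infty,\|u\|_\infty\leq D(\mu)/2$. Take $\psi=\mu-u$.
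\end{proof}

\subsection{Cocycles and the Gromov seminorm}
Call a $2$-cocycle $\omega$ \emph{normalized} if $\omega(e,e)=0$. Then $\omega(e,\cdot)=\omega(\cdot,e)=0$. Every class has a normalized representative, because constants are coboundaries.

\begin{lemma}\label{lem=HB}
Let $\lambda$ be a linear functional on a subspace $V\subseteq\HHH_2(H)$ with $|\lambda|\leq t\|\cdot\|_1$. Then $\lambda$ is induced by a $2$-cocycle $\beta$ with $\|\beta\|_\infty\leq t$.
\end{lemma}

\begin{proof}
Regard $\lambda$ as a functional on the cycles whose classes lie in $V$, and extend it to $\CCC_2(H)$ with norm at most $t$. The extension vanishes on boundaries.
\end{proof}

The next lemma is a known source of invariant quasimorphisms; compare \cite{MMM}.

\begin{lemma}\label{lem=homog}
Let $\omega$ be a normalized $2$-cocycle on $\Gamma$, and let $\psi\colon G\to\RR$ satisfy $\|\delta\psi-p^*\omega\|_\infty\leq r$. Then $\psi\in\EE(\mu)$ for some $\mu\in\QQQ(N)^G$ with $D(\mu)\leq2r$.
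\end{lemma}

\begin{proof}
We have $|\delta\psi(g,h)|\leq r$ if $g$ or $h$ lies in $N$. Let $\mu$ be the homogenization of $\psi|_N$. The identity $(gxg^{-1})g=gx$ gives $|\psi(gxg^{-1})-\psi(x)|\leq2r$ for $g\in G$ and $x\in N$. Hence $\mu$ is $G$-invariant.
\end{proof}

Let a group $H$ act on a non-empty set $S$. A function $s\colon H\times S\to\RR$ is a \emph{cocycle twisted by} $\omega\colon H\times H\to\RR$ if
\[
s(gh,x)=s(g,hx)+s(h,x)-\omega(g,h).
\]
Expanding $s(ghk,x)$ in two ways shows that $\omega$ is a $2$-cocycle. If $\omega=0$, we simply call $s$ a \emph{cocycle}.

\begin{lemma}\label{lem=mid}
If $s$ is twisted by $\omega$ and $\osc s(g,\cdot)\leq R$ for all $g$, then $\phi(g)=\midr s(g,\cdot)$ satisfies $\|\delta\phi-\omega\|_\infty\leq R/2$.
\end{lemma}

\begin{proof}
The function $s(gh,\cdot)$ is uniformly within $R/2$ of $\phi(g)+s(h,\cdot)-\omega(g,h)$, and $\midr$ is $1$-Lipschitz for the supremum norm.
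\end{proof}

\subsection{The Furstenberg boundary}
Let $X$ be the Furstenberg boundary of $N$, the universal minimal strongly proximal compact Hausdorff $N$-space. We use three standard properties; see \cite[Chapters~II and~III]{Glasner}, and \cite[Lemma~5.2]{BKKO} for the last one.
\begin{enumerate}[label=(F\arabic*)]
\item Every finite subset of $X$ can be moved by an element of $N$ into any given non-empty open set.
\item There is a weak$^*$-continuous map $x\mapsto m_x$ from $X$ to the means on $\ell^\infty(N)$ with $m_{nx}(F)=m_x(k\mapsto F(nk))$ for $n\in N$.
\item The action of $N$ on $X$ extends to an action of $G$ by homeomorphisms.
\end{enumerate}
Write $C(X)$ for the space of continuous real functions on $X$. The two assertions below are classical, due to Glasner \cite{Glasner} and to Gottschalk--Hedlund \cite{GH} respectively.

\begin{lemma}\label{lem=dyn}
\begin{enumerate}[label=\textup{(\arabic*)}]
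\item For non-empty open sets $O,O'\subseteq X\times X$ there is $n\in N$ with $nO\cap O'\neq\emptyset$.
\item Let $\tau\colon N\times X\to\RR$ be a bounded cocycle, continuous in $x$. Then $\tau(n,x)=f(nx)-f(x)$ for some $f\in C(X)$, unique up to an additive constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $O=U_1\times U_2$ and $O'=U_1'\times U_2'$. Choose a finite set $F\subseteq N$ with $X=\bigcup_{a\in F}a^{-1}U_2'$, and points $y\in U_1'$ and $x\in U_2$. By (F1) there is $n\in N$ with $(an)^{-1}y\in U_1$ for all $a\in F$. Choose $a\in F$ with $anx\in U_2'$. Then $an$ maps $((an)^{-1}y,x)\in O$ into $O'$.

(2) Let $N$ act on $X\times\RR$ by $n(x,t)=(nx,t+\tau(n,x))$. Orbits are relatively compact, so there is a compact minimal set $M$, and it projects onto $X$. Vertical translations commute with the action, so a vertical translate of $M$ which meets $M$ equals $M$. By compactness, such a translation is trivial. Hence $M$ is the graph of a function $f$, which is continuous and has the required property. Uniqueness follows from the minimality of $X$.
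\end{proof}

\subsection{Projections and standard paths}\label{subsec=proj}
This subsection is needed only in Section~\ref{sec=AH}.

\begin{proposition}\label{prop=proj}
Assume that $G$ is acylindrically hyperbolic and that $N$ is infinite. There are a proper subgroup $E$ of $G$ with $p(E)$ finite, a constant $\theta>0$, and a $G$-invariant family of functions $d_Y\colon(\bY\setminus\{Y\})^2\to[0,\infty)$, indexed by $Y\in\bY=G/E$, with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Each $d_Y$ is symmetric and satisfies the triangle inequality, and $d_Y(A,A)\leq\theta$.
\item If $d_Y(A,B)>\theta$, then $d_B(A,Z)=d_B(Y,Z)$ for all $Z\neq B$.
\item For all $A,B$, only finitely many $Y$ satisfy $d_Y(A,B)>\theta$.
\item Each $Y$ is fixed by some $r\in N$ such that $d_Y(A,r^kB)\to\infty$ as $|k|\to\infty$, for all $A,B\neq Y$.
\end{enumerate}
\end{proposition}

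\begin{proof}
Fix a non-elementary acylindrical action of $G$ on a hyperbolic space. By \cite[Theorem~1.1 and Lemma~7.1]{Osin}, $N$ contains a loxodromic element $r$. The group $\langle r\rangle$ has finite index in its elementary closure $E$ \cite[Lemma~6.5]{DGO}, so $p(E)$ is finite and $E\neq G$. Nearest point projections between the translates of an orbit of $E$ satisfy the projection axioms; see \cite[Theorem~H]{BBF} and \cite[Section~4.5]{DGO}. They satisfy (P4), with the conjugates of $r$, because they are equivariant and have bounded images. By \cite[Theorem~4.1]{BBFS}, a bounded $G$-invariant perturbation of the projection distances satisfies (P1)--(P3). Such a perturbation preserves (P4).
\end{proof}

Let $K\geq2\theta$ and $A\neq B$. The elements $Y\neq A,B$ with $d_Y(A,B)>K$ are totally ordered by declaring $Y<Y'$ when $d_Y(A,Y')>\theta$. The \emph{standard path} $[A,B]_K$ is the sequence consisting of $A$, these elements in order, and $B$. Let $[A,A]_K$ be the one-term sequence $A$. Standard paths are $G$-equivariant. By \cite[Lemma~2.2, Proposition~2.3 and Corollary~2.5]{BBFS}, they have the following properties.
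\begin{enumerate}[label=(S\arabic*)]
\item $[B,A]_K$ is the reverse of $[A,B]_K$. For $K'\geq K$, the path $[A,B]_{K'}$ is obtained from $[A,B]_K$ by deleting the interior terms $Y$ with $d_Y(A,B)\leq K'$.
\item If $A'$ and $B'$ occur in this order in $[A,B]_K$, then the segment from $A'$ to $B'$ is $[A',B']_K$. Its interior terms $Y$ satisfy $d_Y(A',B')=d_Y(A,B)$.
\end{enumerate}

\section{The splitting formula}\label{sec=split}
In this section we fix $\mu\in\QQQ(N)^G$, write $D=D(\mu)$, and prove Theorem~\ref{thm=split}.

\subsection{Construction of the obstruction class}
A \emph{$\mu$-cocycle} is a cocycle $\sigma\colon N\times X\to\RR$, continuous in $x$, such that $\sigma(n,x)-\mu(n)$ is bounded. Its \emph{width} is $\sup_n\osc\sigma(n,\cdot)$.

\begin{lemma}\label{lem=width}
Every $\mu$-cocycle has width at least $D$, and some $\mu$-cocycle has width $D$.
\end{lemma}

\begin{proof}
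If the width is $R$, Lemma~\ref{lem=mid} gives a quasimorphism of defect at most $R/2$ whose homogenization is $\mu$. Hence $D\leq R$. Conversely, take $\psi\colon N\to\RR$ from Lemma~\ref{lem=half} and put $\sigma(n,x)=m_x(k\mapsto\psi(nk)-\psi(k))$. By (F2) this is a cocycle, continuous in $x$, and $|\sigma(n,x)-\psi(n)|\leq D/2$.
\end{proof}

Fix a $\mu$-cocycle $\sigma$ of width $D$.

\begin{proposition}\label{prop=s}
There are a normalized $2$-cocycle $\omega_\mu$ on $\Gamma$ and a cocycle $s\colon G\times X\to\RR$ twisted by $p^*\omega_\mu$, continuous in $x$, such that $s$ extends $\sigma$ and $\osc s(g,\cdot)\leq D$ for all $g\in G$.
\end{proposition}

\begin{proof}
Let $g\in G$. Since $\mu$ is $G$-invariant, $(n,x)\mapsto\sigma(gng^{-1},gx)$ is a $\mu$-cocycle. By Lemma~\ref{lem=dyn}~(2), the equation
\begin{equation}\label{eq=conj}
\sigma(gng^{-1},gx)-\sigma(n,x)=f(nx)-f(x)\qquad(n\in N,\ x\in X)
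\end{equation}
has a solution $f\in C(X)$, unique up to a constant. If $g\in N$, then $\sigma(g,\cdot)$ is a solution. If $f$ and $f'$ are solutions for $g$ and $h$, then $f\circ h+f'$ is a solution for $gh$.

Choose a transversal of $N$ in $G$ containing $e$. For each $t$ in it choose a solution $s(t,\cdot)$, with $s(e,\cdot)=0$, and put $s(nt,x)=\sigma(n,tx)+s(t,x)$. Then $s$ extends $\sigma$, and $s(g,\cdot)$ solves \eqref{eq=conj} for every $g$. By uniqueness, $s(g,hx)+s(h,x)-s(gh,x)$ does not depend on $x$. So $s$ is twisted by a $2$-cocycle on $G$. This $2$-cocycle vanishes at $(n,g)$ for $n\in N$ by construction. It vanishes at $(g,n)$ because
\[
s(gn,x)=\sigma(gng^{-1},gx)+s(g,x)=s(g,nx)+\sigma(n,x).
\]
The $2$-cocycle identity, applied to $(n,g,h)$ and $(g,h,n)$, now shows that it is the pull-back of a normalized $2$-cocycle $\omega_\mu$ on $\Gamma$.

Finally let $f=s(g,\cdot)$. By \eqref{eq=conj}, $\osc(f\circ n-f)\leq2D$ for all $n\in N$. By Lemma~\ref{lem=dyn}~(1), we can find $n,x,x'$ such that $f$ is nearly minimal at $x$ and $nx'$, and nearly maximal at $x'$ and $nx$. Hence $\sup_n\osc(f\circ n-f)=2\osc f$, and $\osc f\leq D$.
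\end{proof}

Define $\ob(\mu)=[\omega_\mu]$ and $\phi_\mu(g)=\midr s(g,\cdot)$. By Lemma~\ref{lem=mid},
\begin{equation}\label{eq=phi}
\phi_\mu\in\EE(\mu),\qquad\phi_\mu(e)=0,\qquad\|\delta\phi_\mu-p^*\omega_\mu\|_\infty\leq D(\mu)/2.
\end{equation}

\subsection{A function on pairs of boundary points}
Lemma~\ref{lem=width} says that one coboundary cannot reduce the width of $\sigma$. We need the same conclusion when different corrections are used at the two points being compared.

\begin{lemma}\label{lem=u}
There are an antisymmetric function $u\colon X\times X\to\RR$ and a linear functional $\Lambda$ on $C(X)$ with $\Lambda(1)=1$ such that the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $s(g,x)-s(g,x')=u(x,x')-u(gx,gx')$ for all $g\in G$ and $x,x'\in X$.
\item For all $f,f'\in\Ker\Lambda$ and $\varepsilon>0$, the inequality $u(x,x')+f(x)-f'(x')>D/2-\varepsilon$ holds on a non-empty open subset of $X\times X$.
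\end{enumerate}
\end{lemma}

\begin{proof}
The function $U(x,x')=\sup_{h\in G}(s(h,x)-s(h,x'))$ is bounded and lower semicontinuous. Replacing $h$ by $hg$ gives
\[
U(x,x')=U(gx,gx')+s(g,x)-s(g,x').
\]
So $u(x,x')=(U(x,x')-U(x',x))/2$ satisfies (1). The discontinuities of $U$ lie in the boundaries of the open sets $\{U>t\}$, $t\in\QQ$. By Baire's theorem, the set $\Omega$ of continuity points of $u$ is therefore dense. It is invariant under exchange of the coordinates, and under $G$ by (1).

For $f\in C(X)$, write $\Delta f(x,x')=f(x)-f(x')$ and $R_f=\sup_\Omega(u+\Delta f)$. By antisymmetry, $|u+\Delta f|\leq R_f$ on $\Omega$. The $\mu$-cocycle $\sigma_f(n,x)=\sigma(n,x)+f(x)-f(nx)$ satisfies
\[
\sigma_f(n,x)-\sigma_f(n,x')=(u+\Delta f)(x,x')-(u+\Delta f)(nx,nx').
\]
This is at most $2R_f$ on $\Omega$, and hence everywhere, since the left side is continuous. By Lemma~\ref{lem=width}, $R_f\geq D/2$.

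For $F\in\ell^\infty(\Omega)$ put $P(F)=\inf_{f\in C(X)}\sup_\Omega(F+\Delta f)$. Then $P$ is sublinear, $\inf F\leq P(F)\leq\sup F$, and $P(u)\geq D/2$. The Hahn--Banach theorem gives a linear functional $M\leq P$ with $M(u)=P(u)$. It satisfies $M(1)=1$ and $M(\Delta f)=0$. Let $\Lambda(f)$ be the common value of $M$ on the functions $f(x)$ and $f(x')$ of $(x,x')$. For $f,f'\in\Ker\Lambda$ we obtain
\[
\sup_{(x,x')\in\Omega}\big(u(x,x')+f(x)-f'(x')\big)\geq M(u)\geq D/2.
\]
As $u$ is continuous at every point of $\Omega$, this gives (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm=split}}
For $\ell\colon\Gamma\to\RR$, the function $\psi=\phi_\mu+\ell\circ p$ lies in $\EE(\mu)$, and
\[
\|\delta\psi-p^*\omega\|_\infty\leq D/2+\|\omega-\omega_\mu-\delta\ell\|_\infty
\]
by \eqref{eq=phi}. This proves ``$\leq$'' in \eqref{eq=split}.

For the converse, let $\psi\in\EE(\mu)$ satisfy $\|\delta\psi-p^*\omega\|_\infty\leq r<\infty$.

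\smallskip\noindent\emph{Step 1: a cocycle over $\Gamma\times X$.}
For $\gamma\in\Gamma$ and $x\in X$, define a mean on the coset $p^{-1}(\gamma)$ by
\[
m_{\gamma,x}(F)=m_{t^{-1}x}(k\mapsto F(tk)),\qquad t\in p^{-1}(\gamma).
\]
By (F2) it does not depend on $t$, and $m_{p(g)\gamma,gx}(F)=m_{\gamma,x}(h\mapsto F(gh))$ for $g\in G$. For $h\in p^{-1}(\gamma)$, the number $\psi(gh)-\psi(h)$ is within $r$ of $\psi(g)-\omega(p(g),\gamma)$. So
\[
\tau(g,\gamma,x)=m_{\gamma,x}\big(h\mapsto\psi(gh)-\psi(h)\big)
\]
is well defined. It is a cocycle for the diagonal action of $G$ on $\Gamma\times X$, it is continuous in $x$, and
\begin{equation}\label{eq=tau}
|\tau(g,\gamma,x)+\omega(p(g),\gamma)-\psi(g)|\leq r.
\end{equation}

\smallskip\noindent\emph{Step 2: comparison with $s$.}
For each $\gamma$, the function $(n,x)\mapsto\tau(n,\gamma,x)$ is a $\mu$-cocycle. By Lemma~\ref{lem=dyn}~(2), there is $f_\gamma\in\Ker\Lambda$ with $\tau(n,\gamma,x)=\sigma(n,x)+f_\gamma(x)-f_\gamma(nx)$. Define $\lambda$ by
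\[
\tau(g,\gamma,x)=\lambda(g,\gamma,x)+s(g,x)+f_\gamma(x)-f_{p(g)\gamma}(gx).
\]
Then $\lambda$ is a cocycle twisted by $-p^*\omega_\mu$, and it vanishes for $g\in N$. Hence $\lambda(ng,\gamma,x)=\lambda(g,\gamma,x)$ and $\lambda(gn,\gamma,x)=\lambda(g,\gamma,nx)$ for $n\in N$. Since $gN=Ng$, the continuous function $\lambda(g,\gamma,\cdot)$ is $N$-invariant, and so is constant. Thus $\lambda$ is a function of $(p(g),\gamma)$ alone, and
\[
\lambda(ab,\gamma)=\lambda(a,b\gamma)+\lambda(b,\gamma)+\omega_\mu(a,b)\qquad(a,b,\gamma\in\Gamma).
\]
Put $\ell(a)=\lambda(a,e)$ and $\omega'=\omega-\omega_\mu-\delta\ell$. The case $\gamma=e$ gives $\lambda(a,b)+\omega(a,b)=\ell(a)+\omega'(a,b)$.

\smallskip\noindent\emph{Step 3: the oscillation of $\omega'$.}
Fix $a,\gamma,\gamma'\in\Gamma$. Let $g\in p^{-1}(a)$ and $x,x'\in X$. Comparing \eqref{eq=tau} at $(\gamma,x)$ and at $(\gamma',x')$, and using Step~2 and Lemma~\ref{lem=u}~(1), we get
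\begin{align*}
2r\geq\omega'(a,\gamma)-\omega'(a,\gamma')&+\big[u(x,x')+f_\gamma(x)-f_{\gamma'}(x')\big]\\
&+\big[u(gx',gx)+f_{a\gamma'}(gx')-f_{a\gamma}(gx)\big].
\end{align*}
Let $\varepsilon>0$. By Lemma~\ref{lem=u}~(2), there are non-empty open sets $O,O'\subseteq X\times X$, independent of $g\in p^{-1}(a)$, such that both brackets exceed $D/2-\varepsilon$ when $(x,x')\in O$ and $(gx,gx')\in O'$. Take $g_0\in p^{-1}(a)$ and apply Lemma~\ref{lem=dyn}~(1) to $g_0O$ and $O'$. This gives $g\in Ng_0$ and $(x,x')$ satisfying both conditions. Therefore $\osc\omega'(a,\cdot)\leq2r-D$ for every $a$.

The $2$-cocycle identity says that $\omega'$ is a cocycle twisted by $\omega'$, for the action of $\Gamma$ on itself by left translation. By Lemma~\ref{lem=mid},
\[
\|[\omega]-\ob(\mu)\|_\infty=\|[\omega']\|_\infty\leq r-D/2.
\]
This proves \eqref{eq=split}.

If two classes satisfy \eqref{eq=split} for all $\omega$, then their difference $\xi$ has $\|\xi\|_\infty=0$. So $\xi$ vanishes on every cycle, and $\xi=0$.\qed

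\section{Proofs of the main theorems}\label{sec=proofs}

\subsection{Proof of Theorem~\ref{thm=triple}}
Let $L$ and $q$ be as in Section~\ref{sec=second}. For $\mu\in\QQQ(N)^G$, put
\[
D_L(\mu)=\inf\{D(\nu)\mid\nu\in\QQQ(L)^G,\ \nu|_N-\mu\in\HHH^1(N)^G\}\in[0,\infty].
\]
In the following proof, the passage from chains to group elements is that of \cite[Lemma~5.1]{PartI}.

\begin{proposition}\label{prop=dual}
Let $1\leq C<\infty$. Then $\scl_{G,N}\leq C\cdot\scl_{G,L}$ on $[G,N]$ if and only if $D_L(\mu)\leq C\cdot D(\mu)$ for all $\mu\in\QQQ(N)^G$.
\end{proposition}

\begin{proof}
Elements of $\HHH^1(N)^G$ vanish on $[G,N]$, so the ``if'' part follows from Theorem~\ref{thm=Bavard}.

For the converse, fix $\mu$. For $c\in\CCC_1(L)$ put $\|c\|_*=\sup\{|\nu(c)|\mid\nu\in\QQQ(L)^G,\ D(\nu)\leq1\}$. This is a seminorm on the subspace $B$ where it is finite, and $B\supseteq\partial\CCC_2(N)$. Let $c=\sum_{i=1}^m\epsilon_ix_i$, with $\epsilon_i=\pm1$, be the boundary of an integral $2$-chain of $N$. For $t\in\NN$, the element $y_t=x_1^{\epsilon_1t}\cdots x_m^{\epsilon_mt}$ lies in $[N,N]$, and $|\nu(y_t)-t\nu(c)|\leq mD(\nu)$ for all $\nu\in\QQQ(N)$. By Theorem~\ref{thm=Bavard} and the hypothesis,
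\[
t|\mu(c)|-mD(\mu)\leq|\mu(y_t)|\leq2CD(\mu)\scl_{G,L}(y_t)\leq CD(\mu)(t\|c\|_*+m).
\]
Hence $|\mu(c)|\leq CD(\mu)\|c\|_*$. By scaling and continuity, this holds for all $c\in\partial\CCC_2(N)$.

Extend $\mu$ from $\partial\CCC_2(N)$ to $B$ with the same bound, and then linearly to $\CCC_1(L)$. The result is a function $\nu\colon L\to\RR$. For $x,x'\in L$, $g\in G$ and $k\in\ZZ$ we have
\[
\|x+x'-xx'\|_*\leq1,\qquad\|x^k-kx\|_*=\|gxg^{-1}-x\|_*=0.
\]
So $\nu\in\QQQ(L)^G$ and $D(\nu)\leq CD(\mu)$. The $G$-invariant function $\nu|_N-\mu$ vanishes on $\partial\CCC_2(N)$, and is therefore a homomorphism.
\end{proof}

\begin{proposition}\label{prop=cost}
Let $\mu\in\QQQ(N)^G$, and let $t\in[0,\infty]$ be the least constant with $|\langle\ob(\mu),w\rangle|\leq t\|w\|_1$ for all $w\in V_L$. Then $D_L(\mu)=D(\mu)+2t$.
\end{proposition}

\begin{proof}
Let $\nu\in\QQQ(L)^G$ satisfy $h=\nu|_N-\mu\in\HHH^1(N)^G$. Apply \eqref{eq=phi} to $\nu$ for the pair $(G,L)$, and to $h$ for the pair $(G,N)$. This gives
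\[
\|\delta\phi_\nu-q^*\omega_\nu\|_\infty\leq D(\nu)/2\qquad\text{and}\qquad\delta\phi_h=p^*\omega_h.
\]
Let $\omega$ be the pull-back of $\omega_\nu$ to $\Gamma$, minus $\omega_h$. Since $p^*[\omega]=q^*[\omega_\nu]$, the class $[\omega]$ vanishes on $V_L$. The function $\psi=\phi_\nu-\phi_h$ lies in $\EE(\mu)$, and $\|\delta\psi-p^*\omega\|_\infty\leq D(\nu)/2$. By Theorem~\ref{thm=split},
\[
D(\nu)\geq D(\mu)+2\|[\omega]-\ob(\mu)\|_\infty\geq D(\mu)+2t.
\]

Conversely, suppose that $t<\infty$. By Lemma~\ref{lem=HB}, some $2$-cocycle $\beta$ on $\Gamma$ with $\|\beta\|_\infty\leq t$ agrees with $\ob(\mu)$ on $V_L$. The class of $p^*(\omega_\mu-\beta)$ vanishes on $\Ker q_*$, so
\[
p^*(\omega_\mu-\beta)=q^*\omega_1+\delta k
\]
for a normalized $2$-cocycle $\omega_1$ on $G/L$ and a function $k\colon G\to\RR$. Then $\|\delta(\phi_\mu-k)-q^*\omega_1\|_\infty\leq D(\mu)/2+t$. By Lemma~\ref{lem=homog} for $(G,L)$, the homogenization $\nu$ of $(\phi_\mu-k)|_L$ lies in $\QQQ(L)^G$ and has defect at most $D(\mu)+2t$. Since $\delta k$ is constant on $N\times N$, the function $k|_N$ is a homomorphism plus a constant. Hence $\nu|_N-\mu\in\HHH^1(N)^G$.
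\end{proof}

\begin{proposition}\label{prop=max}
For $w\in p_*\HHH_2(G)$ we have $\|w\|_G=\max\{\|w\|_N,\|w\|_1\}$.
\end{proposition}

\begin{proof}
If $z$ is a cycle with $p_*[z]=w$, then $\langle\ob(\mu),w\rangle=(p^*\omega_\mu-\delta\phi_\mu)(z)$. So \eqref{eq=phi} gives $\|w\|_N\leq\|w\|_G$, and ``$\geq$'' follows. In particular $\|w\|_N$ is finite, and by homogeneity
\begin{equation}\label{eq=pair}
|\langle\ob(\mu),w\rangle|\leq\tfrac12D(\mu)\|w\|_N\qquad(\mu\in\QQQ(N)^G).
\end{equation}

By the Hahn--Banach theorem, there is a normalized $2$-cocycle $\omega$ on $\Gamma$ with $\langle[\omega],w\rangle=\|w\|_G$ and $|\langle[\omega],\cdot\rangle|\leq\|\cdot\|_G$ on $p_*\HHH_2(G)$. By Lemma~\ref{lem=HB}, $p^*[\omega]$ has a representative of norm at most $1$. That is, $\|\delta\psi-p^*\omega\|_\infty\leq1$ for some $\psi$. By Lemma~\ref{lem=homog}, $\psi\in\EE(\mu)$ for some $\mu\in\QQQ(N)^G$, and Theorem~\ref{thm=split} gives $D(\mu)/2+\|[\omega]-\ob(\mu)\|_\infty\leq1$. Therefore
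\begin{align*}
\|w\|_G&=\langle\ob(\mu),w\rangle+\langle[\omega]-\ob(\mu),w\rangle\\
&\leq\tfrac12D(\mu)\|w\|_N+\big(1-\tfrac12D(\mu)\big)\|w\|_1\leq\max\{\|w\|_N,\|w\|_1\}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm=triple}}]
Let $0\leq k<\infty$. By Propositions~\ref{prop=dual} and~\ref{prop=cost}, $\Lip(G,L,N)\leq1+k$ if and only if $2|\langle\ob(\mu),w\rangle|\leq kD(\mu)\|w\|_1$ for all $\mu\in\QQQ(N)^G$ and $w\in V_L$. By \eqref{eq=pair} and the definition of $\|\cdot\|_N$, this says that $\rho(V_L)\leq k$. Hence $\Lip(G,L,N)=1+\rho(V_L)$.

Write $\rho=\rho(V_L)$ and $\kappa=\kappa(V_L)\in\{0\}\cup[1,\infty]$. Proposition~\ref{prop=max} gives $\rho\leq\kappa\leq\max\{1,\rho\}$. So $\rho=\kappa$ if $\kappa=0$ or $\kappa>1$.

Finally, let $G$ be acylindrically hyperbolic and $N$ infinite. For $w\in V_L$, Lemma~\ref{lem=HB} gives $\xi\in\HHH^2(\Gamma)$ with $\|\xi\|_\infty\leq1$ and $\langle\xi,w\rangle=\|w\|_1$. By Theorem~\ref{thm=AH}, proved in Section~\ref{sec=AH}, and by \eqref{eq=pair}, we have $\|w\|_1\leq\|w\|_N$. Hence $\|w\|_N=\|w\|_G$ by Proposition~\ref{prop=max}, and $\rho=\kappa$.
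\end{proof}

\subsection{Proof of Theorem~\ref{thm=B}}
Part (1) is the case $L=G$ of Theorem~\ref{thm=triple}. For (2), write $M(w)$ for the maximum in the statement. Theorem~\ref{thm=Bavard} gives $M(0)=\scl_{G,N}(y)$.

Let $\phi\in\QQQ(G)$ and $\mu=\phi|_N$. Lemma~\ref{lem=half} for $\phi$, and Theorem~\ref{thm=split} with $\omega=0$, give $D(\mu)+2\|\ob(\mu)\|_\infty\leq D(\phi)$. If $M(w)<\infty$, then
\begin{align*}
|\phi(y)|&\leq|\mu(y)-\langle\ob(\mu),w\rangle|+|\langle\ob(\mu),w\rangle|\\
&\leq2M(w)D(\mu)+4M(w)\|\ob(\mu)\|_\infty\leq2M(w)D(\phi).
\end{align*}
So $\scl_G(y)\leq M(w)$ for every $w$.

Conversely, suppose that $y^n$ is a product of $k\geq1$ commutators in $G$. Each commutator bounds three simplices, since $[a,b]=\partial\big(([a,b],ba)-(a,b)+(b,a)\big)$. Using $k-1$ further simplices for the product, and the simplex $(e,e)$, we find $c\in\CCC_2(G)$ with $\partial c=y^n-e$ and $\|c\|_1\leq4k$. Then $p_*c$ is a cycle, and $w=[p_*c]/n$ has $\|w\|_1\leq4k/n$. Let $D(\mu)\leq1$. By \eqref{eq=phi},
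\[
|\phi_\mu(y^n)-n\langle\ob(\mu),w\rangle|\leq2k.
\]
Also $\phi_\mu|_N$ has defect at most $1/2$, so $|\phi_\mu(y^n)-n\mu(y)|\leq1/2$. Hence $M(w)\leq(k+1/4)/n$. Taking $k$ minimal and letting $n\to\infty$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm=A}}
Parts (1) and (2), and the bounds in (3), are the case $L=G$ of Theorem~\ref{thm=triple}. It remains to construct examples.

\begin{example}[every constant occurs]\label{exa=all}
Let $\mathcal H$ be the group of homeomorphisms of $\RR$ which commute with the unit translation $\zeta$. The space $\QQQ(\mathcal H)$ is spanned by the translation number $\rot$, with $\rot(\zeta)=1$ and $D(\rot)=1$; see \cite[Section~2.3.3]{Calegari}. Given $c\in[1,\infty]$, choose rational numbers $t_k\geq0$ with $t_0=1$ and $\sum_{k\geq0}t_k=c$. Take copies $(\mathcal H_k,\zeta_k)$ of $(\mathcal H,\zeta)$, and let $G$ be the quotient of $\QQ\times\bigoplus_{k\geq0}\mathcal H_k$ which identifies each central element $\zeta_k$ with $t_k\in\QQ$.

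The group $N=\mathcal H_0$ embeds in $G$ as a normal subgroup, and $G$ acts on it by inner automorphisms. So $\QQQ(N)^G=\RR\rot$ and $\HHH^1(N)^G=0$. Since homogeneous quasimorphisms are additive on commuting elements, the only possible extension of $\rot$ to an element of $\QQQ(G)$ is
\[
(t,h_0,h_1,\ldots)\mapsto t+\sum_kt_k\rot(h_k).
\]
This function is well defined and homogeneous on $G$, and its defect is $\sum_kt_k=c$. By Proposition~\ref{prop=dual}, $\Lip(G,N)=c$.
\end{example}

If $1<c\leq2$ in this example, then part (1) forces $\kappa(G,N)=1$. For the value $1$, let $N$ be a free group and $G=N\times\pi_1(\Sigma_2)$, where $\Sigma_g$ denotes the closed orientable surface of genus $g$. Here $\kappa(G,N)=1$, and $\scl_{G,N}=\scl_N=\scl_G$ on $[G,N]=[N,N]$. This completes the proof of Theorem~\ref{thm=A}.\qed

\section{Applications}\label{sec=appl}

\subsection{Coincidence of the two lengths}

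\begin{corollary}\label{cor=amenable}
Assume that $\|\cdot\|_1$ vanishes on $p_*\HHH_2(G)$, as it does when $\Gamma$ is amenable \cite{Gromov}. Then $\Lip(G,N)\in\{1,\infty\}$. Thus $\WW(G,N)=0$ if and only if $\scl_{G,N}=\scl_G$ on $[G,N]$.
\end{corollary}

\begin{proof}
Here $\kappa(G,N)\in\{0,\infty\}$. Apply Theorem~\ref{thm=A}~(1) and \cite[Theorem~A]{PartI}.
\end{proof}

\begin{corollary}\label{cor=hyp}
Let $G$ be a non-elementary hyperbolic group and $N$ an infinite normal subgroup. Then $\scl_G$ and $\scl_{G,N}$ coincide on $[G,N]$ if and only if $p_*\HHH_2(G)=0$. They are bi-Lipschitz equivalent there if and only if $\|\cdot\|_1$ is a norm on $p_*\HHH_2(G)$.
\end{corollary}

\begin{proof}
The space $\HHH_2(G)$ is finite-dimensional, and its Gromov seminorm is a norm because every class in $\HHH^2(G)$ is bounded \cite{Mineyev}. So $\|\cdot\|_G$ is a norm on $p_*\HHH_2(G)$. Apply Theorem~\ref{thm=A}~(2).
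\end{proof}

\subsection{Values of the optimal constant}

\begin{example}[surface groups]
Let $G=\pi_1(\Sigma_g)$ with $g\geq2$, and let $N$ be any non-trivial normal subgroup. The fundamental class spans $\HHH_2(G)$ and has norm $4g-4$ \cite{Gromov}. By Theorem~\ref{thm=A}~(2), $\Lip(G,N)=1$ if $p_*[\Sigma_g]=0$, and otherwise
\[
\Lip(G,N)=1+\frac{4g-4}{\|p_*[\Sigma_g]\|_1}\in[2,\infty].
\]
For $N=[G,G]$ this is $\infty$, in agreement with \cite{MMM}. For the pinch map $\Sigma_g\to\Sigma_h$ with $g>h\geq2$, it is $1+(g-1)/(h-1)$.
\end{example}

\begin{example}[split extensions]\label{exa=split}
Let $G=\pi_1(\Sigma_2)*\ZZ$, and let $p$ be the retraction onto $\pi_1(\Sigma_2)$ which kills $\ZZ$. Then $\kappa(G,N)=1$, so $\Lip(G,N)=2$ by Theorem~\ref{thm=A}~(2). The constant $2$ obtained in \cite{KKMM} for virtually split extensions is therefore optimal.
\end{example}

\begin{corollary}
As $(G,N)$ runs over the pairs with $G$ acylindrically hyperbolic and $N$ infinite, the set of values of $\Lip(G,N)$ is $\{1\}\cup[2,\infty]$.
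\end{corollary}

\begin{proof}
No other value occurs, by Theorem~\ref{thm=A}~(2). Free groups give $1$, and Example~\ref{exa=split} gives $2$. For $c>2$, the pair in Example~\ref{exa=all} has $\kappa(G,N)=c-1$ by Theorem~\ref{thm=A}. Replace $G$ by the acylindrically hyperbolic group $G*\ZZ$, and $N$ by the normal closure of $N\cup\ZZ$. This does not change $\kappa$, because $\HHH_2(G)\to\HHH_2(G*\ZZ)$ is an isometric isomorphism.
\end{proof}

\section{Proof of Theorem~\ref{thm=AH}}\label{sec=AH}
Let $\beta$ be a $2$-cocycle on $\Gamma$ with $\|\beta\|_\infty\leq1$, and let $J\in\NN$. By homogeneity, it suffices to find $\mu\in\QQQ(N)^G$ with
\begin{equation}\label{eq=goal}
\ob(\mu)=-[\beta]\qquad\text{and}\qquad D(\mu)\leq2+36/J.
\end{equation}
We use the notation of Subsection~\ref{subsec=proj}, and write $o\in\bY$ for the coset $E$.

Consider the homogeneous cocycle $(\gamma_0,\gamma_1,\gamma_2)\mapsto\beta(\gamma_0^{-1}\gamma_1,\gamma_1^{-1}\gamma_2)$. Average it in each variable over right translations by the finite group $p(E)$, and then antisymmetrize it. Both operations come from equivariant, augmentation-preserving chain maps of the real bar resolution. So they preserve the cohomology class, and they do not increase the norm. After this change of $\beta$, there is a $G$-invariant alternating cocycle $\alpha\colon\bY^3\to[-1,1]$ which depends only on the $N$-orbits of its arguments and satisfies
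\[
\alpha(o,go,gho)=\beta(p(g),p(h)).
\]
In particular $\beta$ is normalized.

For an antisymmetric function $F$ on $\bY^2$, write $dF(A,B,C)=F(A,B)+F(B,C)+F(C,A)$. Put $\eta(A,B)=\alpha(o,A,B)$. Then $d\eta=\alpha$, and $\eta(A,nA)=0$ for $n\in N$. The sum of $\eta$ around a closed polygon with $m\geq2$ vertices is a sum of $m-2$ values of $\alpha$. Hence it has absolute value at most $m-2$, and it is unchanged when the polygon is translated by $G$.

Let $\eta_K(A,B)$ be the sum of $\eta$ over the pairs of consecutive terms of $[A,B]_K$. Put $K_l=2^{l+1}\theta$ for $l\geq0$, and
\[
\Psi=\frac1J\sum_{l=1}^J\eta_{K_l}.
\]
The function $\Psi$ is antisymmetric and $N$-invariant. By the remark on polygons, $\Psi-\eta$ is $G$-invariant.

\begin{lemma}\label{lem=triangle}
$\|d\Psi\|_\infty\leq1+18/J$.
\end{lemma}

\begin{proof}
The function $d\Psi$ vanishes on triples with a repeated entry, so let $A_0,A_1,A_2$ be distinct. Put $T_K=d\eta_K(A_0,A_1,A_2)$. We show that $|T_{K_l}|\leq7$ for all $l\geq1$, and that $|T_{K_l}|\leq1$ for all but at most three $l\geq1$. Paths without a subscript are taken at $K_0$, and $\{i,j,k\}=\{0,1,2\}$.

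Consider the triples $(Y_0,Y_1,Y_2)$ such that, for all $i\neq j$, the terms $Y_i$ and $Y_j$ lie on $[A_i,A_j]$ and $Y_i$ does not come after $Y_j$. The triple $(A_0,A_1,A_2)$ is one of them. Choose one which minimizes the total length of the three paths $[Y_i,Y_j]$. By (S2), $Y_i$ may be replaced by any common term of $[Y_i,Y_j]$ and $[Y_i,Y_k]$. So $Y_i$ is their only common term. In particular, if $Y_i$ lies on $[Y_j,Y_k]$, then $Y_i=Y_j=Y_k$. There are thus two cases:
\begin{enumerate}[label=(\alph*)]
\item $Y_0=Y_1=Y_2$;
\item the $Y_i$ are distinct, and $d_{Y_i}(Y_j,Y_k)\leq K_0$ for each $i$.
\end{enumerate}
In case (b), an interior term $Y$ of $[Y_i,Y_j]$ lies on neither of the other two sides. By (S2) and (P1),
\[
d_Y(A_i,A_j)=d_Y(Y_i,Y_j)\leq d_Y(Y_i,Y_k)+d_Y(Y_k,Y_j)\leq2K_0.
\]

Let $K=K_l$ with $l\geq1$, and let $P_i$ be $[A_i,Y_i]_K$ without its last term. By (S1), (S2) and the last estimate, $[A_i,A_j]_K$ consists of $P_i$, then those of $Y_i,Y_j$ which survive at the scale $K$, and then $P_j$ reversed. Here a term $Y$ survives if it is an endpoint or $d_Y(A_i,A_j)>K$. The pairs inside $P_i$ cancel in $T_K$. So $T_K$ is the sum of $\eta$ around a closed polygon with at most nine vertices, and $|T_K|\leq7$.

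In case (a), write $Y$ for the common term. If it survives on all three sides, then $T_K=0$. If it survives on none, the polygon is the triangle formed by the last terms of $P_0,P_1,P_2$. If it survives exactly on the two sides at $A_i$, the polygon reduces to the triangle formed by $Y$ and the last terms of $P_j,P_k$. In these cases $|T_K|\leq1$. If $Y$ survives on exactly one side, then it is none of the $A_i$, and $b\leq K<a$, where $a\geq b$ are the two largest of the three numbers $d_Y(A_i,A_j)$. Since $a\leq2b$, this happens for at most one $l$.

In case (b), suppose that each $Y_i$ survives on both or neither of the two sides at $A_i$. Then the polygon reduces to a triangle, and $|T_K|\leq1$. This condition holds at $Y_i$ if $Y_i=A_i$. If $Y_i\neq A_i$, then (S2) and (P1) give
\[
|d_{Y_i}(A_i,A_j)-d_{Y_i}(A_i,A_k)|=|d_{Y_i}(A_i,Y_j)-d_{Y_i}(A_i,Y_k)|\leq K_0.
\]
Since $K_{l+1}-K_l\geq2K_0$, the condition fails at $Y_i$ for at most one $l$. This gives at most three exceptional values of $l$ in total.
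\end{proof}

Put $\psi(g)=(\Psi-\eta)(o,go)$. Since $\Psi-\eta$ is $G$-invariant,
\begin{equation}\label{eq=psi}
\delta\psi(g,h)+p^*\beta(g,h)=d\Psi(o,go,gho).
\end{equation}
By Lemmas~\ref{lem=homog} and~\ref{lem=triangle}, $\psi\in\EE(\mu)$ for some $\mu\in\QQQ(N)^G$ with $D(\mu)\leq2+36/J$. For $b\in N$ we have $\psi(b)=\Psi(o,bo)$. By $N$-invariance, this differs from $\Psi(A,bA)$ by at most $2\|d\Psi\|_\infty$, for any $A\in\bY$. Hence
\begin{equation}\label{eq=mu}
\mu(b)=\lim_{m\to\infty}\Psi(A,b^mA)/m.
\end{equation}

\begin{lemma}\label{lem=pants}
$\|d\Psi\|_\infty\leq D(\mu)/2$.
\end{lemma}

\begin{proof}
We first recall a local-to-global principle; compare \cite[Lemma~2.4]{BBFS}. Let $Z_0,Z_1,\ldots$ be a sequence with $Z_m\neq Z_{m-1}$ and $d_{Z_m}(Z_{m-1},Z_{m+1})>K_J$ for all $m\geq1$. By (P1), (P2) and induction, $Z_m\neq Z_0$ and $d_{Z_m}(Z_0,Z_{m+1})>K_J$ for all $m\geq1$. So $Z_m$ lies on $[Z_0,Z_{m+1}]_{K_l}$ for every $l\leq J$, and (S2) gives
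\begin{equation}\label{eq=add}
\Psi(Z_0,Z_{m+1})=\Psi(Z_0,Z_m)+\Psi(Z_m,Z_{m+1}).
\end{equation}

Let $A_0,A_1,A_2$ be distinct, and put $(B_0,B_1,B_2)=(A_1,A_0,A_2)$. By (P4), $N$ fixes no point of $\bY$, so there is $c_i\in N$ with $c_iB_i\neq A_i$. Let $r_i,r_i'\in N$ be given by (P4) for $A_i$ and $B_i$. For large $k$, the elements $a_i=r_i^kc_i(r_i')^k\in N$ satisfy $a_iB_i\neq A_i$ and
\begin{equation}\label{eq=angles}
d_{A_i}(A_j,a_iB_i)>K_J,\qquad d_{B_i}(B_j,a_i^{-1}A_i)>K_J\qquad(j\neq i).
\end{equation}

For $i\neq j$ put $b_{ij}=a_ja_i^{-1}$, and define a sequence by
\[
(Z_0,Z_1,Z_2,Z_3)=(A_i,\ A_j,\ a_jB_j,\ a_jB_i),\qquad Z_{m+4}=b_{ij}Z_m.
\]
Consecutive terms are distinct. For $m=1,2,3,4$, the numbers $d_{Z_m}(Z_{m-1},Z_{m+1})$ are
\[
d_{A_j}(A_i,a_jB_j),\quad d_{B_j}(a_j^{-1}A_j,B_i),\quad d_{B_i}(B_j,a_i^{-1}A_i),\quad d_{A_i}(a_iB_i,A_j).
\]
They exceed $K_J$ by \eqref{eq=angles}, and they repeat with period four. By \eqref{eq=mu}, \eqref{eq=add} and the $N$-invariance of $\Psi$,
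\[
\mu(b_{ij})=\Psi(A_i,A_j)+\Psi(A_j,a_jB_j)-\Psi(B_i,B_j)-\Psi(A_i,a_iB_i).
\]
Summing over $(i,j)=(0,1),(1,2),(2,0)$, we obtain
\[
\mu(b_{01})+\mu(b_{12})+\mu(b_{20})=d\Psi(A_0,A_1,A_2)-d\Psi(B_0,B_1,B_2)=2\,d\Psi(A_0,A_1,A_2).
\]
Since $b_{20}b_{12}b_{01}=e$, the left side has absolute value at most $D(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm=AH}}]
By \eqref{eq=psi} and Lemma~\ref{lem=pants}, $\|\delta\psi+p^*\beta\|_\infty\leq D(\mu)/2$. Theorem~\ref{thm=split} with $\omega=-\beta$ then gives $\|[\beta]+\ob(\mu)\|_\infty=0$. Hence $\ob(\mu)=-[\beta]$, and \eqref{eq=goal} holds.
\end{proof}

\end{document}
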